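\documentclass[12pt]{amsart}
\usepackage{amssymb}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\inv}{inv}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calH}{\mathcal{H}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Steinberg Relations in the Full Unipotent Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a field and let $0,1\neq z\in F$. For $m$ prime to $n!$ and invertible in $F$, Efrat realized every list of $n$ Kummer classes $(z)_F$, $(1-z)_F$ as the superdiagonal of a Galois cocycle with values in a certain quotient of the unipotent group $\U_n(\Z/m)$. We show that in positive characteristic neither the quotient nor the condition on $n!$ is needed: all lists, of all lengths, are realized in the full group whenever $m$ is prime to $6$. The same holds for fields containing $\Q_\ell$ with $\ell\nmid m$. The primes $2$ and $3$ must be excluded. Over $\Q(t)$, by contrast, neither restriction can be removed, and for every $m>1$ some list has no realization.
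\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $F$ be a field, $G_F$ its absolute Galois group, and $m$ a positive integer invertible in $F$. Every $z\in F^\times$ has a Kummer class $(z)_F\in H^1(G_F,\mu_m)$. For $z\ne1$ these classes obey the \textsl{Steinberg relation} $(z)_F\cup(1-z)_F=0$ of Tate \cite{Tat}.

This can be read as a statement about matrices. Write $\U_n(\Z/m)$ for the group of unipotent upper-triangular matrices of size $n+1$ over $\Z/m$. Let $g\in G_F$ act on it by multiplying the $(i,j)$-entry by $\chi(g)^{j-i}$, where $\chi$ is the cyclotomic character. The superdiagonal then consists of $n$ copies of $\mu_m$. Let $w=(w_1\cdots w_n)$ be a word in the letters $x,y$. Consider a continuous $1$-cocycle from $G_F$ to $\U_n(\Z/m)$, or to a quotient which retains the superdiagonal. We say that it \textsl{realizes $w$ for $(F,z)$} if its $(i,i+1)$-entry represents $(z)_F$ when $w_i=x$, and $(1-z)_F$ when $w_i=y$. The Steinberg relation says that $(xy)$ is realized in $\U_2(\Z/m)$.

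For $m$ prime to $n!$, Wickelgren realized in $\U_n(\Z/m)$ the words with a single $y$ \cite{W12} and the words $(yx\cdots xy)$ \cite{W17}; see also the earlier work of Sharifi \cite{Sha}. Under the same hypothesis, Efrat \cite{Efr} realized an arbitrary word $w$, canonically, in a quotient $\U_w$. This quotient keeps the $(i,j)$-entry only when $w_i\cdots w_{j-1}$ contains at most one $y$.

The strongest form of these relations would have no quotient and no bound on $n$ in terms of $m$. We prove that this form is true in positive characteristic and false in characteristic $0$. Below, $t$ is an indeterminate and $B_j$ is the $j$th Bernoulli number.

\begin{mainthm}
\begin{enumerate}
\item[]
\item[(a)] Let $\ell$ be a prime, let $m$ be prime to $6\ell$, and let $F$ be a field containing $\F_\ell$ or $\Q_\ell$. For every $0,1\neq z\in F$ and every $n$, every word of length $n$ is realized for $(F,z)$ in the full group $\U_n(\Z/m)$.
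\item[(b)] Let $p$ be an odd prime dividing $m$, and let $k$ be a subfield of $\Q_p$. The word $w=(x^{p-1}yx^py)$ is not realized for $(k(t),t)$, even in $\U_w$.
\item[(c)] Suppose in addition that $p\ge5$ and $p\nmid B_{p-3}$. Then $(xxyyxyxyyxx)$ is not realized for $(k(t),t)$ in $\U_{11}(\Z/m)$.
\end{enumerate}
\end{mainthm}

For instance, when $m=5$ the theorem of \cite{Efr} applies to $n\le4$, whereas (a) applies to all $n$. Part (b) shows that over $\Q(t)$ the hypothesis on $n!$ cannot be dropped for any odd prime. Part (c), with $m=13$ say, shows that the quotient cannot be dropped even when that hypothesis holds. The condition $p\nmid B_{p-3}$ is satisfied by all primes $5\le p<16843$. The condition that $m$ be prime to $6$ is also necessary in (a), as the field $\F_{11}(t)$ shows (Corollary \ref{dichotomy}).

To prove (a) it suffices to treat the global field $\F_\ell(t)$. The fundamental group of $\mathbb P^1\setminus\{0,1,\infty\}$, used as in \cite{W12} and \cite{Efr}, provides the first three diagonals of the cocycle (\S\ref{pi1}). We then allow further ramification. Four auxiliary places remove the reciprocity obstruction, after which Poitou--Tate duality supplies one column at a time (\S\ref{global}). The idea that the global obstruction is carried by the second and third diagonals comes from Harpaz and Wittenberg \cite{HW}, and the use of auxiliary places goes back to Scholz, Reichardt and Shafarevich.

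Parts (b) and (c) have to exclude cocycles with arbitrary ramification. They rest on the rigidity of cocycles over the completion of $\Q_p(t)$ at the Gauss valuation (\S\ref{gauss}). For (c) we combine this with a sum of residues over the $p$-adic unit disc (\S\ref{disc}).

\medskip

By Dwyer's correspondence \cite{Dwy}, in the twisted form of \cite{W12}, part (a) says that all Massey products in $(z)_F$ and $(1-z)_F$ are defined and contain $0$. Harpaz and Wittenberg \cite{HW} proved that over number fields a Massey product modulo a prime contains $0$ once it is defined, also with Tate twists. Maire, Min\'a\v c, Ramakrishna and T\^an \cite{MMRT} showed that for untwisted $\Z/p$-coefficients, over number fields not containing $\mu_p$, it is enough that consecutive cup products vanish. No such principle holds over general fields. The vanishing of consecutive cup products does not make the product defined (Merkurjev and Scavia \cite{MS}), and a defined product need not contain $0$ (Min\'a\v c, T\^an and Tho \cite{MTT}). The latter examples exist in positive characteristic as well.

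\section{Unipotent Upper-Triangular Matrices}
\label{matrices}
In \S\S\ref{matrices}--\ref{disc}, $m$ is a power of an odd prime $p$. We put $\Lambda=\Z/m$ and identify $\mu_m$ with $\Lambda(1)$. The choice of identification does not affect realizability, since one may conjugate by a diagonal matrix. All cochains are continuous.

Fix a word $w$ of length $n$ and put $\U=\U_n(\Lambda)$. We call the $(i,i+j)$-entry of a matrix its \textsl{$i$th entry of weight $j$}. Let $\U^j\le\U$ consist of the matrices which vanish in weights $1,\dots,j-1$. Then $[\U^2,\U^2]=\U^4$. Let $X$ (resp., $Y$) be the matrix of weight $1$ whose $i$th entry $X_i$ (resp., $Y_i$) is $1$ if $w_i=x$ (resp., $w_i=y$), and is $0$ otherwise.

Let a profinite group $G$ act on $\U$ through a character $\chi$, and fix $a,b\in Z^1(G,\Lambda(1))$. Put $\alpha_i=X_ia+Y_ib$. A \textsl{$w$-cocycle} is a $1$-cocycle into $\U$, or a quotient of it, whose superdiagonal is exactly $\alpha_1,\dots,\alpha_n$. The \textsl{conjugate} of a cocycle $\rho$ by $u\in\U$ is $g\mapsto u^{-1}\rho(g)\,{}^gu$. Conjugation by $\U^j$ fixes the entries of weight $<j$ and adds arbitrary coboundaries to those of weight $j$. Hence, when $a,b$ are Kummer cocycles of $z,1-z$, any realization of $w$ is conjugate to a $w$-cocycle.

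\begin{lem}
\label{comparison}
Let $j\ge2$. Let $\rho,\rho'\colon G\to\U/\U^{j+2}$ agree in weights $<j$. Suppose that $\rho$ is a $w$-cocycle, and that
\[
\rho'(gh)=\rho'(g)\,{}^g\rho'(h)+o(g,h)
\]
with $o=(o_i)$ of weight $j+1$. Then the entries $s_i$ of weight $j$ of $\rho-\rho'$ are cocycles, and
\[
\alpha_i\cup s_{i+1}-\alpha_{i+j}\cup s_i=o_i\quad\text{in }H^2(G,\Lambda(j+1)).
\]
\end{lem}
\begin{proof}
Subtract the identity for $\rho'$ from the cocycle identity for $\rho$. In weight $j$ this gives $\partial s_i=0$. In weight $j+1$ it gives $\partial e_i+\alpha_i\cup s_{i+1}+s_i\cup\alpha_{i+j}=o_i$, where the $e_i$ are the entries of weight $j+1$ of $\rho-\rho'$.
\end{proof}

We call $o$ the \textsl{defect} of $\rho'$.

The next lemma produces tame local cocycles. Let $q$ be a positive integer prime to $p$, and let $D=\mathrm{diag}(q^n,\dots,q,1)$. A \textsl{$q$-pair} is a pair $(A,B)\in\U\times\U D$ with $BAB^{-1}=A^q$.

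\begin{lem}
\label{pairs}
Suppose that $p\ge5$.
\begin{enumerate}
\item[(a)] For $N=X$ and for $N=Y$ there is a $q$-pair congruent to $(I+N+N^2/2,D)$ modulo $\U^3$.
\item[(b)] Let $(A,B_0)\in\U\times\U D$ satisfy $B_0AB_0^{-1}\equiv A^q$ modulo $\U^4$. If the superdiagonal entries of $A$ are units, then there is a $q$-pair $(A,B)$ with $B\equiv B_0$ modulo $\U^3$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) \quad Let $\phi(T)=1+T+T^2/2+T^3/6$. Define $\theta\in T\Z_p[[T]]$ by $\phi(\theta(T))=\phi(T)^q$. Then $\theta(T)\equiv qT\pmod{T^4}$. The matrix $N$ is a direct sum of Jordan blocks. On the block whose last basis vector is $e_j$, put $B(N^he_j)=q^{n+1-j}\theta(N)^he_j$. Then $B\in\U^3D$ and $BNB^{-1}=\theta(N)$. Take $A=\phi(N)$.

(b) \quad The vector $e_{n+1}$ is cyclic for $A$. So we may identify $\Lambda^{n+1}$ with $\Lambda[T]/(T^{n+1})$, and $A$ with multiplication by $1+T$. The ring automorphism $T\mapsto(1+T)^q-1$ gives a $q$-pair $(A,B_1)$. The matrix $C=B_1^{-1}B_0\in\U$ commutes with $A$ modulo $\U^4$.

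Let $N$ be the weight $1$ part of $A$. If $C\in\U^j$ with $j\le2$, then the weight $j$ part of $C$ commutes with $N$. It is therefore determined by its first entry, and equals $\lambda N^j$ for some $\lambda$. Replacing $B_1$ by $B_1(I+\lambda(A-I)^j)$ moves $C$ into $\U^{j+1}$. After two steps $C\in\U^3$.
\end{proof}

\section{The \'Etale Fundamental Group}
\label{pi1}
Let $k$ be $\Q_p$, or $\F_\ell$ with $\ell\ne p$. Let $S$ be the geometric pro-$p$ fundamental group of $\mathbb P^1_k\setminus\{0,1,\infty\}$ at the tangential base point $\overrightarrow{01}$. Write $S=S_1\ge S_2\ge\cdots$ for its lower central series. The group $G_{k(t)}$ maps onto $\Pi=S\rtimes G_k$. We use the following facts from \cite{Iha}; see also \cite[\S6]{Efr}. They pass from $\Q$ to $\F_\ell$ by specialization \cite[Exp.~XIII]{SGA}.

The group $S$ is free on generators $x,y$ of inertia groups at $0,1$. There is a $1$-cocycle $f\colon G_k\to S_2$ with
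\[
{}^gx=x^{\chi(g)},\qquad {}^gy=f(g)^{-1}y^{\chi(g)}f(g).
\]
The corresponding decomposition groups in $\Pi$ are generated by $x$ and the elements $g\in G_k$, resp., by $y$ and the elements $f(g)g$. The maps $a,b$, which send $sg\in\Pi$ to the exponent sums of $s$ in $x$ and in $y$, are Kummer cocycles of $t$ and $1-t$.

We need two coefficients from the formula of Anderson, Coleman and Ihara--Kaneko--Yukinari \cite[\S6]{Iha}, \cite{IKY}. First,
\begin{equation}
\label{zeta2}
f(g)\equiv[x,y]^{\pm(\chi(g)^2-1)/24}\pmod{S_3}.
\end{equation}
Second, when $k=\Q_p$ and $\chi(g)=1$, the exponent of $[[x,y],y]$ in $f(g)\in S_3/S_4$ is $\pm\kappa_3(g)/(2(p^2-1))$. Here $\kappa_3$ is the Soul\'e character. Modulo $p$ it is the Kummer character of $\varepsilon=\prod_{i=1}^{p-1}(1-\zeta^i)^{i^2}$, where $\zeta$ is a primitive $p$th root of unity.

Replacing $y$ by $h^{-1}yh$, with $h\in S_2$, replaces $f(g)$ by $h^{-1}f(g)\,{}^gh$. When $p\ge5$ we do this with $h=[x,y]^{\mp1/24}$, so that $f$ takes values in $S_3$. This does not change $f(g)$ modulo $S_4$ when $\chi(g)=1$, since such a $g$ acts trivially on $S/S_4$.

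Put $d=3$ if $p\ge5$, and $d=2$ if $p=3$. We identify $S_d/S_{d+1}$ with the module of homogeneous Lie polynomials of degree $d$. For a word $u$ of length $d$, let $c_u\in Z^1(G_k,\Lambda(d))$ be the coefficient of $u$ in $f$ modulo $S_{d+1}$. Expanding the brackets gives
\begin{equation}
\label{lie}
c_{xx}=0,\quad c_{yx}=-c_{xy}\quad(d=2),\qquad\qquad c_{yxy}=-2c_{xyy}\quad(d=3).
\end{equation}

When $p=3$ we assume that $X^3=Y^3=0$. In all cases $\exp X$ and $\exp Y$ then make sense modulo $\U^{d+2}$. Following Wickelgren \cite{W12}, we define a homomorphism
\[
\varphi\colon S\to\U/\U^{d+2},\qquad x\mapsto\exp X,\quad y\mapsto\exp Y.
\]
Put $\rho^0(sg)=\varphi(s)$ for $s\in S$, $g\in G_k$, and write $u_i=(w_i\cdots w_{i+d-1})$.

\begin{prop}
\label{reference}
The map $\rho^0$ is a $w$-cocycle modulo $\U^{d+1}$. Its defect is $o=[Y,C]\cup b$, where $C$ is the matrix of weight $d$ with entries $c_{u_i}$. The equations of Lemma \ref{comparison}, for $\rho'=\rho^0$ and $j=d$, read
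\begin{equation}
\label{E}
\alpha_i\cup(s_{i+1}+Y_ic_{u_{i+1}})=\alpha_{i+d}\cup(s_i+Y_{i+d}c_{u_i}).
\end{equation}
\end{prop}
\begin{proof}
The matrix $C(g)$ is the value at $X,Y$ of the Lie polynomial of $f(g)$, so $\varphi(f(g))\equiv I+C(g)$ modulo $\U^{d+1}$. Hence
\[
\varphi({}^gs)={}^g\varphi(s)+\chi(g)b(s)[Y,C(g)]
\]
for $s=x,y$. Both sides are homomorphisms in $s$, because $\U^{d+1}/\U^{d+2}$ is central. So the identity holds on all of $S$, and this gives the defect. Its $i$th entry is $(Y_ic_{u_{i+1}}-Y_{i+d}c_{u_i})\cup b$, which yields (\ref{E}).
\end{proof}

\begin{lem}
\label{zeta3}
If $k=\Q_p$, $m=p\ge5$ and $p\nmid B_{p-3}$, then $c_{xyy}\ne0$ in $H^1(G_k,\F_p(3))$.
\end{lem}
\begin{proof}
Up to a $p$th power, $\varepsilon$ is the unit $\prod_i((1-\zeta^i)/(1-\zeta))^{i^2}$. Kummer's $(p-3)$th logarithmic derivative is a homomorphism $\Z_p[\zeta]^\times\to\F_p$. It kills $\zeta$, and its value on this unit is
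\[
\frac{B_{p-3}}{p-3}\sum_{i=1}^{p-1}i^2(i^{p-3}-1)=\frac{B_{p-3}}3\neq0.
\]
Thus $\varepsilon\notin\langle\zeta\rangle\,\Q_p(\zeta)^{\times p}$, so $\varepsilon$ is not a $p$th power in $\Q_p(\mu_{p^\infty})$. Therefore $c_{xyy}$ is nonzero on $\Ker\chi$.
\end{proof}

\section{Global Function Fields}
\label{global}
In this section $p\ge5$ and $\ell\ne p$. We put
\[
K=\F_\ell(t),\qquad L=K(\mu_m,t^{1/m},(1-t)^{1/m}).
\]
Let $\Sigma$ be the set of places of $K$ which split completely in $L$. We write $G_v$ for a decomposition group at $v$. For a finite $\Lambda[G_K]$-module $A$, let $A^D=\Hom(A,\mu_m)$, and let $\langle\ ,\ \rangle_v$ be the local Tate pairing, with values in $\Lambda$. A class in $H^1(G_K,A^D)$ is \textsl{$\Sigma$-trivial} if it vanishes at almost all $v\in\Sigma$.

\begin{lem}
\label{approximation}
Let $\Omega$ be a finite set of places such that $A$ is unramified outside $\Omega\cup\Sigma$. Let $\delta_v\in H^1(G_v,A)$ for $v\in\Omega$. Suppose that $\sum_{v\in\Omega}\langle\xi,\delta_v\rangle_v=0$ for every $\Sigma$-trivial $\xi$. Then some $\delta\in H^1(G_K,A)$ restricts to the $\delta_v$ and is unramified outside $\Omega\cup\Sigma$.
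\end{lem}
\begin{proof}
In the restricted product of the groups $H^1(G_v,A)$, let $Q$ consist of the families which are zero on $\Omega$ and unramified outside $\Omega\cup\Sigma$. It is open, so its sum with the image of $H^1(G_K,A)$ is closed. By Poitou--Tate duality \cite[I, Th.~4.10]{Mil}, the annihilator of this sum consists of global classes orthogonal to $Q$. These are $\Sigma$-trivial. Hence the family $(\delta_v)$, extended by zero, lies in the sum.
\end{proof}

\begin{lem}
\label{inflation}
Let $H$ be the group of unipotent upper-triangular matrices over $\Lambda$ of size $r\ge0$ with zero superdiagonal. Suppose that $A=\Lambda^r\oplus A_0$ as a $G_L$-module, where $G_L$ acts trivially on $A_0$ and acts on $\Lambda^r$ through an epimorphism onto $H$. Then every $\Sigma$-trivial class is inflated from $H^1(\Gal(L/K),(A^D)^{G_L})$.
\end{lem}
\begin{proof}
We must show that such a class $\xi$ vanishes on $G_L$. By Chebotarev's theorem, $\xi(g)\in(g-1)A^D$ for every $g\in G_L$. So $\xi|_{G_L}$ factors through $H$ and takes values in the dual of $\Lambda^r$.

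The group $H$ is generated by the matrices $I+E_{ij}$ with $j\ge i+2$, and $\xi(I+E_{ij})=\lambda_{ij}e_j^*$ for some $\lambda_{ij}\in\Lambda$. For $j\ne j'$ and $h=(I+E_{ij})(I+E_{ij'})$ we have
\[
\lambda_{ij}e_j^*+\lambda_{ij'}e_{j'}^*=\xi(h)\in(h-1)A^D=\Lambda(e_j^*+e_{j'}^*).
\]
Hence $\lambda_{ij}=\lambda_i$ is independent of $j$. Thus $\xi$ agrees on generators with the coboundary of $-\sum_i\lambda_ie_i^*$.
\end{proof}

Put $M=\U^2/\U^4$. We identify it with the additive group of matrices with entries in weights $2$ and $3$. Fix $\Omega_0\subset\Sigma$ with $|\Omega_0|=|M|$. Let $V\le\U^4$ be a $G_K$-stable normal subgroup of $\U$. We call a $w$-cocycle $\rho\colon G_K\to\U/V$ \textsl{admissible} if:
\begin{enumerate}
\item[(1)] For every $v\notin\Sigma$, the restriction $\rho|_{G_v}$ lifts to a cocycle into $\U$;
\item[(2)] $\rho$ is unramified on $\Omega_0$, and the Frobenius elements at these places map onto $M$.
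\end{enumerate}
Condition (1) is automatic where $\rho$ is unramified, since $\hat\Z$ is free.

\begin{prop}
\label{start}
There is an admissible cocycle into $\U/\U^4$.
\end{prop}
\begin{proof}
By Proposition \ref{reference}, $\rho^0$ is a $w$-cocycle modulo $\U^4$, unramified outside $0,1,\infty$. We twist the action on $M$ by $\rho^0$. Then $G_L$ acts trivially on $M$, and the $w$-cocycles into $\U/\U^4$ are the maps $(I+\delta)\rho^0$ with $\delta\in Z^1(G_K,M)$.

We shall choose $w$-cocycles $\rho_v\colon G_v\to\U$ for $v$ in a finite set $\Omega$ containing $\Omega_0$ and $0,1,\infty$. Write $\rho_v\equiv(I+\delta_v)\rho^0$ modulo $\U^4$. By Lemmas \ref{approximation} and \ref{inflation}, it suffices to satisfy (2) and to arrange that
\begin{equation}
\label{reciprocity}
\sum_{v\in\Omega}\langle\xi,\delta_v\rangle_v=0\quad\text{for all }\xi\in Z^1(\Gal(L/K),M^D).
\end{equation}
On $\Omega_0$ we take unramified homomorphisms into $\U^2$ as in (2). They contribute nothing to (\ref{reciprocity}).

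Next let $v\in\{0,1,\infty\}$. The tame quotient of $G_v$ has generators $\tau,\sigma$ and the relation $\sigma\tau\sigma^{-1}=\tau^\ell$. So a tame cocycle $\rho_v$ is the same as an $\ell$-pair $(\rho_v(\tau),\rho_v(\sigma)D)$. At $0$ and $1$, for suitable $\tau,\sigma$, the pairs of $\rho^0$ modulo $\U^3$ are $(\exp X,D)$ and $(\exp Y,D)$; here we use that $f$ takes values in $S_3$. At $\infty$ both $a(\tau)$ and $b(\tau)$ are units. Lemma \ref{pairs} therefore gives, at all three places, a cocycle $\rho_v\equiv\rho^0$ modulo $\U^3$. Thus $\delta_v$ takes values in $M_3=\U^3/\U^4$.

The contribution of these three places to (\ref{reciprocity}) is a linear function of the image of $\xi$ in $H^1(\Gal(L/K),M_3^D)$. The pair $(a,b)$ identifies $G_0=\Gal(L/K(\mu_m))$ with $\Lambda^2$. We claim that the restriction
\[
H^1(\Gal(L/K),M_3^D)\to\Hom(G_0,M_3^D)
\]
is injective. Indeed, $M_3^D$ is a sum of copies of $\Lambda(-2)$, and the $p$-Sylow subgroup of $\Gal(K(\mu_m)/K)$ is $1+p^s\Lambda$ for some $s\ge1$. The kernel of its norm on $\Lambda(-2)$ is $p^s\Lambda$, and so is the image of its augmentation ideal. Hence its $H^1$ vanishes, which proves the claim.

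The elements $\sigma_\pm=(1,\pm1)$ form a basis of $G_0$. As $\Lambda$ is self-injective, the contribution of $0,1,\infty$ has the form
\[
\xi(\sigma_+)(e_+)+\xi(\sigma_-)(e_-)
\]
for some $e_+,e_-\in M_3$ independent of $\xi$.

We cancel each of these terms using two new places. Fix a sign and put $N=X\pm Y$. The extension $L/K(\mu_m)$ is geometric. So by Chebotarev's theorem there are new places $v,v'$ with Frobenius $\sigma_\pm$ whose residue fields have order $\equiv1$ modulo $|\U|$. For a matrix $Z$ of weight $2$, define tame homomorphisms by
\begin{align*}
\rho_v(\sigma)&=I+N,&\rho_v(\tau)&=I-N^2,\\
\rho_{v'}(\sigma)&=I+N+Z,&\rho_{v'}(\tau)&=I+(N+Z)^2.
\end{align*}
In each line the two matrices commute, so these are $w$-cocycles. We normalize the inertia generators $\tau$ by the fixed generator of $\mu_m$. Since $\xi$ is unramified, $\langle\xi,\delta_v\rangle_v=\xi(\sigma_\pm)(\delta_v(\tau))$ up to a universal sign, and likewise at $v'$. Up to this sign the two places contribute
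\[
\xi(\sigma_\pm)\bigl((N+Z)^2-N^2\bigr)=\xi(\sigma_\pm)(NZ+ZN).
\]
The entries of $NZ+ZN$ are $N_iZ_{i+1}+Z_iN_{i+2}$, and the $N_i$ are units. Hence $NZ+ZN$ can be any element of $M_3$, and we obtain (\ref{reciprocity}).
\end{proof}

Let $W_k$ (resp., $V_k$) consist of the matrices in $\U^2$ (resp., $\U^4$) whose first $k$ columns are those of $I$. These are normal subgroups of $\U$. For $n\ge3$ we have $V_4=\U^4$ and $V_{n+1}=\{I\}$.

\begin{prop}
\label{step}
Let $4\le k\le n$. If there is an admissible cocycle $\rho$ into $\U/V_k$, then there is one into $\U/V_{k+1}$.
\end{prop}
\begin{proof}
Put $A=W_k/V_{k+1}$ and $A'=V_k/V_{k+1}$. An element of $A$ consists of the top $k-1$ entries of column $k+1$, together with the entries of weights $2,3$ in the later columns. The group law is addition of these entries. We twist the action on $A$ by $\rho$.

Conjugation by $\U^2$ is trivial on the later columns. On column $k+1$ it is multiplication by the upper-left block of size $k-1$. By (2) and $[\U^2,\U^2]=\U^4$ we have $\rho(G_L)=\U^2/V_k$. So Lemma \ref{inflation} applies with $r=k-1$. The module of $G_L$-coinvariants of $A$ is $A/A'$. We conclude:
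\begin{itemize}
\item[$(*)$] Every $\Sigma$-trivial class in $H^1(G_K,A^D)$ is represented by a cocycle on $\Gal(L/K)$ whose values annihilate $A'$.
\end{itemize}

We first show that $\rho$ modulo $W_k$ lifts to a cocycle $\rho'$ into $\U/V_{k+1}$. Lift $\rho$ to a continuous map into $\U/V_{k+1}$. Its failure to be a cocycle is a $2$-cocycle $o$ with values in $A'$, and we need $o$ to vanish in $H^2(G_K,A)$.

For $v\notin\Sigma$, condition (1) gives $o|_{G_v}=\partial\beta_v$ with $\beta_v\in C^1(G_v,A')$. For $v\in\Sigma$, the restriction of $\rho$ modulo $W_k$ is a homomorphism into $\U^2/W_k$. The projection $\U^2\to\U^2/W_k$ is split by block-diagonal matrices. So $o|_{G_v}=\partial\beta_v$ with $\beta_v\in C^1(G_v,A)$.

Thus $o$ is everywhere locally trivial. The locally trivial classes in $H^2(G_K,A)$ are dual to the locally trivial classes $\xi$ in $H^1(G_K,A^D)$. The pairing is
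\[
\sum_v\inv_v(\beta_v\cup\xi-\epsilon),
\]
where $\epsilon$ is a global $2$-cochain in $(K^{\rm sep})^\times$ with $\partial\epsilon=o\cup\xi$ \cite[I, \S4]{Mil}. Represent $\xi$ as in $(*)$. Then $o\cup\xi=0$ as a cochain, so we may take $\epsilon=0$. For $v\notin\Sigma$ we have $\beta_v\cup\xi=0$ for the same reason. For $v\in\Sigma$ the cocycle $\xi$ is zero on $G_v$. Hence $o$ vanishes in $H^2(G_K,A)$, and $\rho'$ exists.

It remains to make $\rho'$ admissible. Let $\Omega$ consist of $\Omega_0$, the places $0,1,\infty$, and the places outside $\Sigma$ where $\rho$ or $\rho'$ ramifies. For $v\in\Omega$ choose a lift $\rho_v\colon G_v\to\U$ of $\rho|_{G_v}$, unramified if $v\in\Omega_0$. Write
\[
\rho_v\equiv\delta_v\rho'\pmod{V_{k+1}},\qquad \rho\equiv\bar\delta\rho'\pmod{V_k},
\]
with $\delta_v\in Z^1(G_v,A)$ and $\bar\delta\in Z^1(G_K,A/A')$. Then $\delta_v$ lifts $\bar\delta|_{G_v}$. For $\xi$ as in $(*)$, global reciprocity gives
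\[
\sum_{v\in\Omega}\langle\xi,\delta_v\rangle_v=\sum_{v\in\Omega}\langle\xi,\bar\delta\rangle_v=-\sum_{v\notin\Omega}\langle\xi,\bar\delta\rangle_v.
\]
Each term of the last sum is zero, since either $v\in\Sigma$ or both classes are unramified at $v$. Lemma \ref{approximation} now provides a global $\delta$. The cocycle $\delta\rho'$ is conjugate to $\rho_v$ by an element of $A$ for each $v\in\Omega$, and is unramified outside $\Omega\cup\Sigma$. So it is admissible.
\end{proof}

Propositions \ref{start} and \ref{step} give:

\begin{thm}
\label{function field}
Every word of length $n$ is realized for $(\F_\ell(t),t)$ in $\U_n(\Lambda)$.
\end{thm}

\section{The Gauss Valuation}
\label{gauss}
From now until the end of \S\ref{disc} we take $m=p$. Let $E$ be the completion of $\Q_p(t)$ at the Gauss valuation, and put $H^i(j)=H^i(G_E,\F_p(j))$. The field $E'=E(\zeta)$ has uniformizer $\pi=\zeta-1$ and residue field $\F_p(t)$. Let $\omega$ be the Teichm\"uller character of $\Delta=\Gal(E'/E)$. Then $H^1(j)$ is the $\omega^{1-j}$-eigenspace of $E'^\times/p$. Define $\psi\in H^1(0)=H^1(p-1)$ by $\chi\equiv\omega(1+p\psi)\pmod{p^2}$.

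We use two standard facts on the unit filtration; compare \cite[\S4]{BK}.

First, let $R\supseteq\Z_p[\zeta]$ be a $\pi$-adically complete domain on which $\Delta$ acts compatibly, and trivially modulo $\pi$. Then $\Delta$ acts on $(1+\pi^iR)/(1+\pi^{i+1}R)$ by $\omega^i$. Let $\Gamma$ be a multiplicative group generated by $R^\times$, $\pi$, and some $\Delta$-fixed elements. It follows that for $1\le i\le p-2$,
\begin{equation}
\label{eigenspace}
\text{the $\omega^i$-eigenspace of $\Gamma/\Gamma^p$ is represented in $1+\pi^iR$.}
\end{equation}

Second, let $R$ be a complete discrete valuation ring with uniformizer $\pi$. Then $1+\pi^{p+1}R$ consists of $p$th powers. Take nonzero $u\in\pi^iR$ and $v\in\pi^jR$ with $i,j\ge1$ and $i+j>p$. In $K_2/p$ of the fraction field we get
\begin{equation}
\label{symbol}
\begin{split}
\{1+u,1+v\}&=\{1+u(1+v),1+v\}\\
&=-\{1+u(1+v),-u\}=-\{1+u,-u\}=0.
\end{split}
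\end{equation}

\begin{lem}
\label{rigidity}
\begin{enumerate}
\item[]
\item[(a)] For $2\le j\le p-2$, the cup products with $a$ and with $b$ are injective on $H^1(j)$.
\item[(b)] If $\nu\in H^1(p-1)$ and $a\cup\nu=0$, then $b\cup\nu$ vanishes over $E(t^{1/p})$.
\item[(c)] The class $b\cup\psi$ does not vanish over $E(t^{1/p})$.
\item[(d)] If $p\ge5$, then $H^1(2)\cup H^1(2)=0$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) \quad By symmetry we only treat $a$. Let $O$ be the valuation ring of $E'$. That of $E'(t^{1/p})$ is $R=O[t^{1/p}]$. It has uniformizer $\pi$, and we let $\Delta$ act on it fixing $t^{1/p}$. The trace of $R$ is $pO$. The intermediate terms in the expansion of the norm of $1+\pi u$ are traces multiplied by positive powers of $\pi$. So the norm maps $1+\pi R$ into $1+\pi^pO$.

Let $2\le j\le p-1$, and let $\nu\in H^1(j)$ satisfy $a\cup\nu=0$. Then $\nu$ is a norm from $E'(t^{1/p})$. As the norm commutes with $\Delta$, it is the norm of a class in the $\omega^{1-j}$-eigenspace. By (\ref{eigenspace}) that class is represented in $1+\pi R$. Hence $\nu$ is represented in $1+\pi^pO$, and so lies in the $\omega$-eigenspace. For $j\le p-2$ this forces $\nu=0$.

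(b) \quad Put $\beta=1-t^{1/p}$. Then
\[
1-t=1-(1-\beta)^p=\beta^p(1+ph),
\]
where $h\in\Z[\beta^{-1}]$ has leading term $\beta^{1-p}$. So over $E'(t^{1/p})$ the class $b$ is represented in $1+\pi^{p-1}R$. We have just seen that $\nu$ is represented in $1+\pi^pR$. Apply (\ref{symbol}), and note that $|\Delta|$ is prime to $p$.

(c) \quad The character $\psi$ defines a totally ramified cyclic extension $k_1/\Q_p$ of degree $p$ with ramification break $1$. If $b\cup\psi$ vanished, then $1+ph$ would be a norm from $k_1E(t^{1/p})$, necessarily of a principal unit. On the first graded piece of the principal units this norm is $u\mapsto\lambda u^p+\lambda'u$ with $\lambda\neq0$ \cite[V, \S3, Prop.~5]{Ser}. Using a uniformizer of $k_1$, we have $\lambda,\lambda'\in\F_p$. All poles of $\bar h\in\F_p(\beta)$ would then have order divisible by $p$. But $\bar h$ has a pole of order $p-1$.

(d) \quad Use (\ref{eigenspace}) with $i=p-2$, and then (\ref{symbol}).
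\end{proof}

We call a matrix \textsl{Toeplitz} if it is a polynomial in the nilpotent Jordan block $N$. The term $\psi\cup a$ in the next lemma reflects Kraines' description of the $p$-fold Massey power as a Bockstein \cite{Kra}.

\begin{lem}
\label{toeplitz}
Let $\rho$ be an $(x^n)$-cocycle from $G_E$ to $\U_n(\F_p)$, with $n=p-1$ or $n=p$. After conjugation by $\U^2$, it is Toeplitz in weights $\le p-2$. If $n=p$, the difference $\delta=\rho_{2,p+1}-\rho_{1,p}$ is then a cocycle, and $a\cup\delta=\pm\,\psi\cup a$.
\end{lem}
\begin{proof}
The Toeplitz matrices in $\U_p(\F_p)$ form an abelian group, on which $G_E$ acts through $\Delta$. Its graded pieces are $\F_p(1),\dots,\F_p(p)$, and $(I+N+\cdots)^p=I+N^p$. Its eigenspace decomposition is therefore
\[
(\Z/p^2)(\omega)\times\F_p(2)\times\cdots\times\F_p(p-1).
\]
Lift $a$ to a Kummer cocycle of $t$ modulo $p^2$. As a cochain in $(\Z/p^2)(\omega)$ it has coboundary $-p\,\psi\cup a$. Hence, for $2\le j\le p-1$, every Toeplitz $(x^p)$-cocycle modulo $\U^j$ lifts to a Toeplitz map $\rho'$ which is a cocycle modulo $\U^p$ and has defect $\pm\psi\cup a$. For $n=p-1$ we use the upper-left block of $\rho'$.

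Suppose that $\rho$ is Toeplitz in weights $<j$, and compare it with $\rho'$ by Lemma \ref{comparison}. For $j\le p-2$ we get $a\cup(s_{i+1}-s_i)=0$. By Lemma \ref{rigidity}(a) the $s_i$ are cohomologous, and conjugation by $\U^j$ makes them equal. For $j=p-1$ and $n=p$ we get the last assertion.
\end{proof}

\begin{thm}
\label{long word}
The word $w=(x^{p-1}yx^py)$ is not realized for $(E,t)$ in $\U_w$.
\end{thm}
\begin{proof}
Suppose that $\rho$ is a $w$-cocycle into $\U_w$. Each segment of $w$ with at most one $y$ gives a full diagonal block of $\rho$. Let $B_0$ be the block of the initial segment $x^{p-1}$. Let $B_1,B_2$ be the blocks of the first and of the last $p-1$ letters of the segment $x^p$. By Lemma \ref{toeplitz} we may assume that these three blocks of size $p$ are Toeplitz, and that
\[
B_2=B_1+\delta N^{p-1},\qquad \delta=\pm\psi+\nu,\qquad a\cup\nu=0.
\]

We first compare $B_0$ with $B_1$. The block of $x^{p-1}yx^{p-1}$ has the form $\left[\begin{smallmatrix}B_0&C\\0&B_1\end{smallmatrix}\right]$, where
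\[
C(gh)=B_0(g)\,{}^gC(h)+C(g)\,{}^gB_1(h).
\]
Let $\mathcal R=\F_p[T]/(T^p)$, with ${}^gT=\chi(g)T$. Put $\theta(C)=\sum_{i,j}C_{ij}T^{p-i+j-1}$. This is an equivariant map into $\mathcal R(1)$, and $\theta(NC)=\theta(CN)=T\theta(C)$. Regard $B_0,B_1$ as cocycles into $\mathcal R^\times$. Then $\eta=\theta(C)/B_1$ satisfies
\[
\eta(gh)=(B_0/B_1)(g)\,{}^g\eta(h)+\eta(g),\qquad\eta\equiv b\pmod T.
\]
We have $B_0/B_1\equiv1\pmod{T^2}$. Suppose that $B_0/B_1\equiv1+\lambda T^j\pmod{T^{j+1}}$ with $2\le j\le p-1$. Then $\lambda$ is a cocycle, and the coefficient of $T^j$ above shows that $\lambda\cup b=0$. For $j\le p-2$, Lemma \ref{rigidity}(a) shows that $\lambda$ is a coboundary. We remove it by conjugating $B_0$ by a Toeplitz matrix. In the end
\[
B_0=B_1+\lambda N^{p-1},\qquad b\cup\lambda=0.
\]

Now compare the blocks of the two occurrences of $x^{p-1}y$ in $w$. They extend $B_0$ and $B_2$ by one column. Suppose that they agree in weights $<j$, where $2\le j\le p-2$. In weight $j$ they differ only in the last entry, by a cocycle $s$, and Lemma \ref{comparison} gives $a\cup s=0$. So $s$ is a coboundary, and a conjugation affecting only the last column removes it.

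We may thus assume that the two blocks agree in weights $\le p-2$. Lemma \ref{comparison} with $j=p-1$ gives $b\cup(\delta-\lambda)\in a\cup H^1(p-1)$. Hence $b\cup\delta$ vanishes over $E(t^{1/p})$. This contradicts Lemma \ref{rigidity}(b) and (c).
\end{proof}

\section{Residues on the Unit Disc}
\label{disc}
In this section $p\ge5$, $k=\Q_p$, $k'=k(\zeta)$ and $K'=k'(t)$. Over $k'$ we use $\zeta$ to drop the Tate twists. Let $\partial_P$ be the residue at a closed point $P$ of $\mathbb A^1_{k'}$, and define
\[
\Res\colon H^2(G_{K'},\F_p)\to k'^\times/p,\qquad\theta\mapsto\prod_{|t(P)|<1}N_{k'(P)/k'}(\partial_P\theta).
\]
For a constant class $c\in k'^\times/p$ we have $\Res(a\cup c)=c^{\pm1}$ and $\Res(b\cup c)=1$. The following is a form of Kato's residue map \cite{Kat}.

\begin{lem}
\label{residue}
If $\theta$ vanishes over $E'$, then $\Res\theta=1$.
\end{lem}
\begin{proof}
For $h,h'\in K'^\times$, let $r(h,h')\in k'^\times$ be the product of their tame symbols at the geometric points of the open unit disc. It suffices to show that $r(h,h')\equiv1\pmod{\pi^{p+1}}$ whenever $h\equiv1\pmod{\pi^{p+1}}$ in $E'$. Indeed, $r$ modulo $p$th powers then extends by continuity to a Steinberg symbol on $E'$, and $H^2=K_2/p$ by the Merkurjev--Suslin theorem.

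Pass to a finite extension of $k'$, with valuation ring $O$, over which $h,h'$ split into linear factors. Since $h$ reduces to $1$, its divisor has degree $0$ on the disc. So $h=h_0h_1$, where $h_0$ is a product of factors $(1-c/t)^{\pm1}$ with $|c|<1$, and $h_1\in O[[t]]^\times$. We have $h_0=h_1^{-1}$ in $(O/\pi^{p+1})((t))$. Comparing coefficients gives $h_0\equiv h_1\equiv1\pmod{\pi^{p+1}}$.

If $h'$ is constant, then $r(h,h')=1$. If $h'=t-c$, then by Weil reciprocity $r(h,h')$ is $h_1(c)^{\pm1}$ for $|c|<1$, and $h_0(c)^{\pm1}$ for $|c|\ge1$.
\end{proof}

Let $\calH=S/S_3S^p$ be the Heisenberg group of order $p^3$. The group $G_{k'}$ acts trivially on it, so $sg\mapsto s$ defines an epimorphism $G_{K'}\to\calH$. Let $\calH_P$ be the image of a decomposition group at $P$. For $P\ne0,1,\infty$ it is a quotient of $G_{k'(P)}$. Let $\mathcal V$ be the image of $1+\pi^{p-2}\Z_p[\zeta]$ in $k'^\times/p$.

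\begin{lem}
\label{points}
Let $0<|t(P)|<1$, and suppose that $\calH_P\le\Ker(a+\mu b)$ for some integer $0\le\mu<p$. For every character of $\calH_P$, the corresponding element of $k'(P)^\times/p$ has its norm in $\mathcal V$.
\end{lem}
\begin{proof}
The subgroup $\calH_\mu=\Ker(a+\mu b)$ of $\calH$ is $\F_p(1)\oplus\F_p(2)$ as a $G_k$-module, with first projection $b$. So every character of $\calH_P$ extends to $\calH_\mu$. The two projections define classes in $H^1$, with coefficients $\F_p(1)$ and $\F_p(2)$, on the $k$-curve $u^p=t(1-t)^\mu$, $t\neq0,1$.

Solving this equation for $t$ gives $\Z_p[[t]]=\Z_p[[u^p]]$. We pull the two classes back to $R[1/pu]$, where $R=\Z_p[\zeta][[u]]$. As $R$ is factorial, they are Kummer classes of units of $R[1/pu]$. The first is that of $1-t\in\Z_p[[u^p]]^\times$, which is a $p$th power modulo $p$. The second lies in the $\omega^{p-2}$-eigenspace. By (\ref{eigenspace}), both are represented in $1+\pi^{p-2}R$, and hence so is every character of $\calH_\mu$.

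By assumption $P$ lifts to a $k'(P)$-point of the curve, and there $0<|u|<1$. The values of $1+\pi^{p-2}R$ at this point are $\equiv1\pmod{\pi^{p-2}}$, and so are their norms.
\end{proof}

\begin{thm}
\label{short word}
If $p\nmid B_{p-3}$, then $w=(xxyyxyxyyxx)$ is not realized for $(\Q_p(t),t)$ in $\U/\U^5$.
\end{thm}
\begin{proof}
Suppose that $\rho$ is a $w$-cocycle into $\U/\U^5$. Let $\widetilde M$ be the additive group of matrices with entries in weights $2,3,4$, higher weights being discarded. We twist the Galois action on it by conjugation with $\rho^0$. Let $M$ be its quotient by the weight $4$ part. Write $\rho=(I+\eta)\rho^0$, where $\eta$ is a cochain in $\widetilde M$ with weight $2$ part $\eta_2$. The cocycle identity becomes
\begin{equation}
\label{MC}
\partial\eta+\eta_2\cup\eta_2=o,
\end{equation}
with $o$ as in Proposition \ref{reference}. In particular, $\eta$ is a cocycle in $M$.

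Let $\iota$ reverse the order of the entries of each weight $j$ and multiply them by $(-1)^{j+1}$. This is a Lie algebra automorphism. It fixes $X$ and $Y$, because $w$ is a palindrome. So it commutes with the action on $\widetilde M$ and fixes $o$. Put $\eta^+=(\eta+\iota\eta)/2$.

Let $e\in M^*=\Hom(M,\F_p)$ be the $9$th entry of weight $3$ minus the $5$th. There is a unique cocycle $\xi\colon S\to M^*$ with $\xi(x)=0$ and $\xi(y)=e$. It factors through $\calH$, since $M^*\rtimes\F_p^2$ has exponent $p$ and nilpotency class at most $2$. We regard $\xi$ as a cocycle on $G_{K'}$, and compute $\Res(\xi\cup\eta^+)$ in two ways.

\medskip
\textsl{At the Gauss valuation.} \quad By Lemma \ref{rigidity}(d), $\eta_2\cup\eta_2$ is a coboundary over $E$. After changing $\eta|_{G_E}$ in weight $4$, equation (\ref{MC}) gives $\partial\eta=o$, whence $\partial\eta^+=o$.

The entries $r_i$ of weight $2$ of $\eta^+$ satisfy $r_{11-i}=-r_i$. The weight $3$ part of $\partial\eta^+=o$ gives $\alpha_i\cup r_{i+1}=\alpha_{i+2}\cup r_i$. For $i=5$ this says that $2a\cup r_5=0$. By Lemma \ref{rigidity}(a), first $r_5$, and then every $r_i$, is a coboundary. Subtracting a coboundary from $\eta^+|_{G_E}$, we make it vanish in weight $2$.

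Its entries $s_i$ of weight $3$ are now cocycles, and the weight $4$ part of $\partial\eta^+=o$ is the system (\ref{E}). For $i=5,6,7,8$ this reads
\begin{align*}
a\cup s_6&=b\cup(s_5+c_{xyx}),&b\cup(s_7+c_{xyy})&=b\cup(s_6+c_{yxy}),\\
a\cup s_8&=a\cup s_7,&b\cup(s_9+c_{yxx})&=a\cup s_8.
\end{align*}
By Lemma \ref{rigidity}(a) and (\ref{lie}), the second equation gives $s_7-s_6=-3c_{xyy}$. On the weight $3$ part of $M$, the cocycle $\xi$ equals $b\cdot e$. So over $E'$,
\[
\xi\cup\eta^+=b\cup(s_9-s_5)=-3a\cup c_{xyy}+b\cup(c_{xyx}-c_{yxx}).
\]
Lemma \ref{residue} now shows that $\Res(\xi\cup\eta^+)=c_{xyy}^{\pm3}$.

\medskip
\textsl{At the points of the disc.} \quad At $P=0$ we have $\calH_P=\langle x\rangle$. The cocycle $\xi$ vanishes on this group, so the residue is trivial. Let $0<|t(P)|<1$. Then $M$ and $\xi$ are unramified at $P$. The residue $Z=\partial_P\eta^+\in M$ is fixed by $\calH_P$, and $\partial_P(\xi\cup\eta^+)$ is the character $h\mapsto\pm\xi(h)(Z)$ of $\calH_P$. There are three cases.

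(i) \ $\calH_P=\calH$. The image under $\rho$ of the inertia group lies in $\U^2/\U^5$, which has exponent $p$. Since $\zeta\in k'$, this image is central in that of the decomposition group. Suppose that it is nontrivial modulo $\U^4$. Its leading term is then a nonzero matrix of weight $j\in\{2,3\}$ which commutes with $X$ and $Y$. Commuting with $X+Y$ makes all its entries equal. Commuting with $Y$ then gives $w_1=w_{1+j}$, which is false. So $\eta$ is unramified in $M$, and $Z=0$.

(ii) \ $\calH_P\le\Ker b$ and $\calH_P\not\le\Ker a$. Then $Z$ is fixed by $\Ker b$, so $h\mapsto\xi(h)(Z)$ is a character of $\Ker b$. This group is generated by the conjugates of $x$. As $\calH$ acts on $M$ through its abelianization, $\xi(hxh^{-1})=(1-x)\xi(h)$, which annihilates $Z$. So the residue is trivial.

(iii) \ $\calH_P\le\Ker(a+\mu b)$ for some $\mu$. Then the norm of the residue lies in $\mathcal V$, by Lemma \ref{points}.

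\medskip
It follows that $c_{xyy}\in\mathcal V$. The only characters of $\Delta$ which can occur in $\mathcal V$ are $\omega^{p-2},\omega^{p-1},\omega^p$. But $c_{xyy}$ lies in the $\omega^{p-3}$-eigenspace, and it is nontrivial by Lemma \ref{zeta3}. This is a contradiction.
\end{proof}

\section{Proof of the Main Theorem}
(a) \quad By the Chinese remainder theorem we may assume that $m$ is a power of a prime $p\ge5$. Theorem \ref{function field} gives a realization $\rho$ for $(\F_\ell(t),t)$.

The homomorphism $(\rho,\chi)$ into $\U\rtimes\Lambda^\times$ is tamely ramified. It is unramified outside a finite set $Z\supseteq\{0,1,\infty\}$ of closed points. Lift $Z$ to a divisor $\mathcal Z$ on $\mathbb P^1_{\Z_\ell}$ which is \'etale over $\Z_\ell$ and contains $0,1,\infty$. By Grothendieck's specialization theorem \cite[Exp.~XIII, \S2]{SGA}, the scheme $\mathbb P^1_{\Z_\ell}\setminus\mathcal Z$ and its special fiber have the same tame fundamental group. This identification respects $\chi$ and the Kummer classes of $t$ and $1-t$. Restricting to the generic point, we obtain a realization for $(\Q_\ell(t),t)$.

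Finally, let $F$ contain $k=\F_\ell$ or $k=\Q_\ell$. Embed $k(t)$ in $F((u))$ by $t\mapsto z+u$. There $t/z$ and $(1-t)/(1-z)$ are $m$th powers, so $w$ is realized for $(F((u)),z)$. The epimorphism $G_{F((u))}\to G_F$ splits, and we restrict the cocycle along a section.

\medskip
(b), (c) \quad Realizations are preserved by field extension and by reduction from $\Z/m$ to $\Z/p$. So these parts follow from Theorems \ref{long word} and \ref{short word}. \qed

\begin{rem}
Unlike the classes of \cite{Efr}, those in (a) depend on choices, such as the auxiliary places. The proofs of (b) and (c) use the action of $\Delta$, and we make no claim about the field $\Q(\mu_m)(t)$.
\end{rem}

\section{The Primes $2$ and $3$}
\begin{prop}
\label{small primes}
Let $\ell\ge5$ be a prime and let $K=\F_\ell(t)$.
\begin{enumerate}
\item[(a)] If $\ell\equiv3\pmod4$, then $(xx)$ is not realized for $(K,t)$ in $\U_2(\Z/2)$.
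\item[(b)] If $\ell\not\equiv\pm1\pmod9$, then $(xxyyxx)$ is not realized for $(K,t)$ in $\U_6(\Z/3)$.
\end{enumerate}
\end{prop}
\begin{proof}
(a) \quad The class $(t)_K\cup(t)_K=(t)_K\cup(-1)_K$ has nontrivial residue at $0$.

(b) \quad By (\ref{zeta2}), $c=c_{xy}$ is a nontrivial character $G_{\F_\ell}\to\F_3(2)=\F_3$. By (\ref{E}) and (\ref{lie}), a realization would give classes $s_i$ with
\[
a\cup s_2=b\cup s_1,\quad b\cup(s_2+c)=a\cup s_3=b\cup(s_4-c),\quad b\cup s_5=a\cup s_4.
\]
Put $\nu=s_4-s_2-2c$. Then in $H^2(G_K,\mu_3)$ we have
\[
b\cup\nu=0,\qquad a\cup\nu+2a\cup c=b\cup(s_5-s_1).
\]
We add the local invariants of the last equation over the places where $b$ is trivial. The right side gives $0$. The class $a\cup c$ has nonzero invariants exactly at $0$ and $\infty$, and $b$ is trivial at $0$ but not at $\infty$. So $2a\cup c$ gives a nonzero sum.

Wherever $b$ is nontrivial, $a$ is a multiple of $b$. Indeed, $a=0$ at $1$, $a=b$ at $\infty$, and at the other such places both are unramified. So $a\cup\nu$ vanishes at these places, and by reciprocity it gives the sum $0$. This is a contradiction.
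\end{proof}

Say that a field $F$ satisfies the \textsl{full Steinberg relations modulo $m$} if every word, of every length $n$, is realized for every $(F,z)$ in $\U_n(\Z/m)$.

\begin{cor}
\label{dichotomy}
Let $m>1$.
\begin{enumerate}
\item[(a)] The full Steinberg relations modulo $m$ hold in all fields of positive characteristic not dividing $m$ if and only if $m$ is prime to $6$. For $11\nmid m$, the same criterion applies to the single field $\F_{11}(t)$.
\item[(b)] For $m$ prime to $6$, they hold in $\Q_\ell(t)$ if and only if $\ell\nmid m$.
\item[(c)] They never hold in $\Q(t)$.
\end{enumerate}
\end{cor}
\begin{proof}
For (a), combine the Main Theorem with Proposition \ref{small primes}, applied to a prime $\ell\equiv11\pmod{36}$ not dividing $m$. Part (b), and part (c) for odd $m$, follow from the Main Theorem. For even $m$, use $(t)\cup(t)\neq0$ modulo $2$.
\end{proof}

\end{document}
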